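\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear damping and super-cubic nonlinearity: a short proof]{A short proof of well-posedness and attractor regularity for the wave equation with nonlinear damping and super-cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

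\begin{abstract}
Liu, Meng, Han and Zhang proved that the wave equation on a bounded three-dimensional domain, with damping of growth $1<m\le5$ and nonlinearity of growth $p\le\min\{5,3m\}$, is well posed in $H^1_0\times L^2$ and has a global attractor. For non-degenerate damping they showed that the attractor is bounded in $H^2\times H^1_0$. We give a short, self-contained proof under the same hypotheses, without using strong solutions. One inequality for weakly convergent sequences yields both existence and asymptotic compactness. Regularity follows from one energy estimate, in which the Laplacian in the multiplier is replaced by its Yosida approximation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain and let $\phi\in L^2(\Omega)$. We consider the problem
\begin{equation}\label{eq}
\begin{cases}
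u_{tt}+g(u_t)-\Delta u+f(u)=\phi &\text{in }\R_+\times\Omega,\\
u(0)=u_0,\quad u_t(0)=u_1 &\text{in }\Omega,\\
u=0&\text{on }\R_+\times\partial\Omega,
\end{cases}
\end{equation}
under the hypotheses of Liu, Meng, Han and Zhang \cite{LMHZ}.
\begin{itemize}
\item[(\textbf{G})] $g\in C^1(\R)$ is strictly increasing, $g(0)=0$, and, with positive constants $c_i$,
\begin{equation}\label{G1}
c_1(|s|^m-c_2)\le|g(s)|\le c_3(|s|^m+1),\qquad 1<m\le5.\tag{G1}
\end{equation}
\item[(\textbf{F})] $f\in C^2(\R)$, $f(0)=f'(0)=0$, and
\begin{gather}
|f''(s)|\le c(1+|s|^{p-2}),\qquad 2\le p\le\min\{5,3m\},\tag{F1}\label{F1}\\
\liminf_{|s|\to\infty}f(s)/s>-\lambda,\qquad 0<\lambda<\lambda_1,\tag{F2}\label{F2}
\end{gather}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. In addition, each $\omega>0$ admits a constant $K_\omega$ with
\begin{equation}\label{F3}
f'(s)\ge-\omega s^4-K_\omega.\tag{F3}
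\end{equation}
\end{itemize}
These are standing assumptions. The regularity of the attractor requires one more:
\begin{equation}\label{G2}
0<\gamma\le g'(s)\le c(1+g(s)s)^{2/3}.\tag{G2}
\end{equation}

The well-posedness theory goes back to Lions and Strauss \cite{LS}, who treated $p\le m$ by monotonicity. Feireisl \cite{F} reached $p<6m/(m+1)$, and Bociu and Lasiecka \cite{BL} used the integrability supplied by the damping to prove uniqueness for super-cubic sources. Todorova and Yordanov \cite{TY} found that a nonlinear multiplier gives an additional space-time estimate, which covers $p=5$, $m=5/3$ in $\R^3$.

Global attractors were obtained in \cite{F} and, for sources of at most cubic growth, by Chueshov and Lasiecka \cite{CL04,CL08} and Khanmamedov \cite{K06}, among others. Their regularity is delicate when $m>3$. Even if $u_t$ is known to lie in $H^1_0$, Sobolev's inequality places $g(u_t)$ only in $L^{6/m}$, so the equation does not give $\Delta u\in L^2$. Khanmamedov \cite{K10} overcame this for $p\le3$ by cutting off $f$ and decomposing the solution.

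The main result of \cite{LMHZ} covers the whole range $p\le\min\{5,3m\}$. It consists of three assertions.
\begin{itemize}
\item[(A)] For all data in $H^1_0\times L^2$, problem \eqref{eq} has a unique global weak solution, and it depends on the data in a locally Lipschitz way.
\item[(B)] The solution semigroup has a global attractor in $H^1_0\times L^2$.
\item[(C)] Under \eqref{G2}, this attractor is bounded in $(H^2\cap H^1_0)\times H^1_0$.
\end{itemize}
The proof in \cite{LMHZ} obtains weak solutions from strong ones, whose construction requires a nonlinear multiplier estimate for Galerkin approximations. For (C) it combines uniform bounds for strong solutions, time regularity on the attractor, backward convergence to equilibria along a sequence of times, and a refinement of Khanmamedov's decomposition. Later work on the torus \cite{LMZ25} reuses these attractor arguments. For $m=5$, Lasiecka and Narciso \cite{LN} also start from strong solutions. They derive regularity from quasi-stability, a splitting and the gradient structure, and they prove finite dimensionality as well. The recent paper \cite{LMZ26}, on attraction in the stronger norm, takes (A)--(C) as its starting point.

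Our purpose is to prove (A)--(C) more simply. They appear below as Theorems \ref{unique} and \ref{exist}, Theorem \ref{attractor}, and Theorem \ref{regular}. The simplification comes from three observations.

First, the space-time estimate holds with an arbitrary function in $L^{(m+1)/m}$ in place of $g(u_t)$. It can therefore be applied after passing to a weak limit, and is never needed for the approximations.

Second, the energy lost in a weak limit cannot increase with time. This is Lemma \ref{defect}. Used at the initial time it gives existence. Averaged over a long time interval it gives asymptotic compactness, with no need to identify the limit of the damping term.

Third, and most importantly, the Yosida approximation $A_\eps=-\Delta(I-\eps\Delta)^{-1}$ has an associated gradient which obeys an exact chain rule and a Sobolev inequality uniform in $\eps$ (Lemma \ref{chain}). The formal $H^2\times H^1$ estimate can thus be carried out on any \emph{weak} solution. For fixed $\eps$, the resulting bound forgets the initial data at a rate independent of $\eps$, and (C) follows from invariance alone. This one estimate replaces Theorem 3.5 and Lemmas 5.1--5.4 of \cite{LMHZ}.

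Several ingredients are borrowed, although we prove them all. The multiplier in Lemma \ref{spacetime} comes from \cite{TY}, with the exponent found in \cite{LMHZ}. The uniqueness proof is essentially that of \cite{LMHZ}; for its integration by parts in time see also \cite{BL,CL08}. The compactness proof combines the energy method \cite{B,MRW} with time averaging as in \cite{K06,CL08}. The functional in Lemma \ref{key} is a regularized form of the one in \cite[Lemma 5.1]{LMHZ}, and the order of limits in Theorem \ref{regular} is familiar from arguments with difference quotients in time \cite{CL08}. The splitting behind Lemma \ref{chain} is the classical way to show $\la\beta(y),A_\eps y\ra\ge0$ for monotone $\beta$; see \cite{BCP,Br}. It is used in that way, with the multiplier $A_\eps u_t$, in \cite[Proposition 3.1]{LMZ26} for solutions already known to be strong. Here we keep it as an identity, apply it to the source and the mixed damping term too, and use it to produce the regularity.

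Section 2 collects notation and linear identities. Sections 3, 4 and 5 prove (A), (B) and (C), respectively.

\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\|\cdot\|=\|\cdot\|_2$. The bracket $\la\cdot,\cdot\ra$ is the integral of a product over $\Omega$, or the duality of $H^{-1}$ and $H^1_0$. Let $Q_T=(0,T)\times\Omega$. Let $A=-\Delta$ with Dirichlet conditions, with eigenvalues $\lambda_i$ and orthonormal eigenfunctions $e_i$. The phase spaces are
\begin{align*}
\cH&=H^1_0\times L^2,&\|(y,v)\|_{\cH}^2&=\|\nabla y\|^2+\|v\|^2,\\
\cV&=(H^2\cap H^1_0)\times H^1_0,&\|(y,v)\|_{\cV}^2&=\|\Delta y\|^2+\|\nabla v\|^2,
\end{align*}
and $B_R$ is the closed ball of radius $R$ about $0$ in $\cH$. We abbreviate $U=(u,u_t)$, $W=(w,w_t)$, $\Psi=(\psi,\psi_t)$, and so on.

Constants depend on $\Omega$, $f$, $g$, a bound for $\|\phi\|$, and the parameters shown as subscripts. \emph{They never depend on time or on the parameter $\eps$.} When we differentiate a scalar function of $t$, its absolute continuity is part of the assertion.

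\begin{Def}
A \emph{weak solution} on $[0,T]$ is a function $u$ with $U\in C([0,T];\cH)$, $u_t\in L^{m+1}(Q_T)$ and $U(0)=(u_0,u_1)$ that solves the equation in \eqref{eq} in distributions.
\end{Def}

Increasing $p$ weakens \eqref{F1}, so we may take $p=\min\{5,3m\}$. Put
\[
r=m+1,\qquad r'=\frac{m+1}{m},\qquad k=\min\Big\{\frac5m,\,3m-2\Big\}\in[1,3].
\]
Since $2<r\le6$, we have $H^1_0\subset L^r$ and $L^{r'}\subset H^{-1}$. Moreover,
\begin{equation}\label{exp}
pr'=k+5,\qquad kr\le k+5,\qquad \frac{(k-1)r}{r-2}\le k+5.
\end{equation}
The two inequalities restate $k\le5/m$ and $k\le3m-2$.

Let $F(s)=\int_0^sf$. By \eqref{F1}, $|f(s)|\le C(1+|s|^p)$ and $|f'(s)|\le C(1+s^4)$. By \eqref{F2},
\begin{equation}\label{flow}
f(s)\sgn s\ge-\lambda|s|-C,\qquad f(s)s\ge-\lambda s^2-C,\qquad F(s)\ge-\tfrac\lambda2s^2-C.
\end{equation}
Fatou's lemma then shows that the integrals of $F(y)$ and $f(y)y$, over $\Omega$ or $Q_T$, are lower semicontinuous under strong $L^2$ convergence of $y$. The energy
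\[
E(z)=\tfrac12\|z\|_{\cH}^2+\int_\Omega F(y)\td x-\la\phi,y\ra,\qquad z=(y,v),
\]
is Lipschitz on bounded subsets of $\cH$. Because $\lambda<\lambda_1$, there are $c_0,C_0>0$ with
\begin{equation}\label{coercive}
\min\big\{E(z),\ \|z\|_{\cH}^2+\la f(y)-\phi,y\ra\big\}\ge c_0\|z\|_{\cH}^2-C_0.
\end{equation}
For every $\delta>0$ we also have
\begin{equation}\label{gdelta}
|s|^r+|g(s)|^{r'}\le\delta+C_\delta\,g(s)s.
\end{equation}
Indeed, the left side is at most $\delta$ near $s=0$. Away from $0$ its ratio to $g(s)s$ is continuous, and it is bounded at infinity by \eqref{G1}.

For $\eps>0$ let $J_\eps=(I+\eps A)^{-1}$. This symmetric operator maps $L^2$ into $H^2\cap H^1_0\subset L^\infty$. It is a contraction on $H^1_0$ and $H^{-1}$ by the eigenfunction expansion, and on $L^q$, $1\le q<\infty$, by the maximum principle and interpolation. In each of these spaces $J_\eps\to I$ strongly as $\eps\to0$, since $y-J_\eps y=\eps J_\eps Ay$ for $y\in C_c^\infty(\Omega)$.

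The following identities are classical; compare \cite{LS}.

\begin{lemma}\label{linear}
Let $W\in L^\infty(0,T;\cH)$ and $w_{tt}+Aw=h\in L^1(0,T;H^{-1})$. Then $W$ is weakly continuous in $\cH$, and for every $\psi$ with $\Psi\in L^\infty(0,T;\cH)$,
\begin{equation}\label{test}
\ddt\la w_t,\psi\ra+\la\nabla w,\nabla\psi\ra=\la w_t,\psi_t\ra+\la h,\psi\ra.
\end{equation}
If also $w_t\in L^r(Q_T)$ and $h\in L^{r'}(Q_T)$, then $W\in C([0,T];\cH)$ and
\begin{equation}\label{linen}
\ddt\|W\|_{\cH}^2=2\la h,w_t\ra.
\end{equation}
\end{lemma}

\begin{proof}
Since $W_t\in L^1(0,T;L^2\times H^{-1})$, the function $W$ is continuous in $L^2\times H^{-1}$. Being bounded in $\cH$, it is weakly continuous there. We have $J_\eps w\in W^{1,\infty}(0,T;H^2\cap H^1_0)$ and $J_\eps w_{tt}\in L^1(0,T;L^2)$, so the product rule gives both identities for $(J_\eps w,J_\eps h)$. Integrate them over any $[s,t]$ and let $\eps\to0$, using dominated convergence. Finally, \eqref{linen} makes $\|W\|_{\cH}$ continuous, which turns weak continuity into strong continuity.
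\end{proof}

\section{Well-posedness of solutions}

\subsection{The a priori estimate}

In the next lemma, $\chi$ need not be related to $u_t$.

\begin{lemma}[Space-time estimate and energy equality]\label{spacetime}
Let $\|U\|_{L^\infty(0,T;\cH)}\le R$, $u_t\in L^r(Q_T)$, $\chi\in L^{r'}(Q_T)$, and
\begin{equation}\label{relaxed}
u_{tt}+\chi+Au+f(u)=\phi.
\end{equation}
Then
\begin{equation}\label{st}
\int_0^T\big(\|u\|_{3k+3}^{k+1}+\|u\|_{k+5}^{k+5}\big)\td t\le C_R\Big(1+T+\int_0^T\big(\|u_t\|_r^r+\|\chi\|_{r'}^{r'}\big)\td t\Big).
\end{equation}
Furthermore $f(u)\in L^{r'}(Q_T)$, $U\in C([0,T];\cH)$, and
\begin{equation}\label{energy}
E(U(t))+\int_s^t\la\chi,u_t\ra\td\tau=E(U(s)),\qquad0\le s\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Since $f(u)\in L^\infty(0,T;L^{6/5})$, identity \eqref{test} applies to $u$. Let $y=\min\{|u|,n\}$ and $\psi=y^k\sgn u$. This is a Lipschitz function of $u$ vanishing at $0$, so it is an admissible test function, and
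\[
\nabla u\cdot\nabla\psi=\tfrac{4k}{(k+1)^2}\big|\nabla y^{(k+1)/2}\big|^2,\qquad|\psi_t|\le ky^{k-1}|u_t|.
\]
As $k\le3$, we have $\|\psi\|\le C_R$. Hence $|\la u_t,\psi\ra|\le C_R$, and $\la\phi-f(u),\psi\ra\le C_R$ by \eqref{flow}. Now \eqref{test} and Sobolev's inequality give
\[
\int_0^T\|y\|_{3k+3}^{k+1}\td t\le C_R(1+T)+C\int_{Q_T}\big(y^{k-1}u_t^2+y^k|\chi|\big)\td x\td t.
\]
By Young's inequality and \eqref{exp}, for any $\theta>0$,
\[
y^{k-1}u_t^2+y^k|\chi|\le\theta(1+y^{k+5})+C_\theta\big(|u_t|^r+|\chi|^{r'}\big).
\]
By H\"older's inequality,
\[
\|y\|_{k+5}^{k+5}\le\|y\|_6^4\|y\|_{3k+3}^{k+1}\le C_R\|y\|_{3k+3}^{k+1}.
\]
Choose $\theta=\theta(R)$ small enough to absorb this term, which is finite because $y\le n$. Letting $n\to\infty$ proves \eqref{st}.

Since $pr'=k+5$, we obtain $f(u)\in L^{r'}(Q_T)$, so the second part of Lemma \ref{linear} applies. For almost every $x$ the function $u(\cdot,x)$ is absolutely continuous, and $\partial_tF(u)=f(u)u_t\in L^1(Q_T)$. Integrating this and adding one half of \eqref{linen} gives \eqref{energy}.
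\end{proof}

Let $\sigma(t)\ge0$ be a quantity attached to solutions that start in $B_R$. We call it \emph{small in the mean} if, for every $\delta>0$,
\[
\int_s^t\sigma\td\tau\le\delta(t-s)+C_{R,\delta}\qquad(0\le s\le t)
\]
on the interval of existence, uniformly over these solutions.

For a weak solution with $U(0)\in B_R$, Lemma \ref{spacetime} applies with $\chi=g(u_t)$. From \eqref{energy} and \eqref{coercive},
\begin{equation}\label{bound}
\|U(t)\|_{\cH}+\int_0^t\la g(u_t),u_t\ra\td\tau\le C_R.
\end{equation}
Using \eqref{gdelta}, and then \eqref{st} on $[s,t]$, we conclude that
\begin{gather}
\|u_t\|_r^r+\|g(u_t)\|_{r'}^{r'}\quad\text{is small in the mean},\label{mean}\\
\int_s^t\|u\|_{3k+3}^{k+1}\td\tau\le C_R(1+t-s).\label{st2}
\end{gather}

\subsection{Uniqueness of the weak solution}

For $\beta\in C^1(\R)$ define
\[
\beta[y,\tilde y]=\int_0^1\beta'\big(\tau y+(1-\tau)\tilde y\big)\td\tau.
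\]
Thus $\beta(y)-\beta(\tilde y)=\beta[y,\tilde y](y-\tilde y)$ and $\beta[y,y]=\beta'(y)$. The next lemma serves both here and in Section 5.

\begin{lemma}\label{source}
Let each of $y,\tilde y$ be of the form $u$ or $J_\eps u$, for some weak solution $u$ on $[0,T]$ starting in $B_R$. Put $a=f[y,\tilde y]$.
\begin{itemize}
\item[(i)] For all $\theta>0$ and $\xi\in L^6$,
\[
-\theta\|\xi\|_6^2-C_{R,\theta}\|\xi\|^2\le\la a\xi,\xi\ra\le C_R\|\xi\|_6^2.
\]
\item[(ii)] $\|a_t\|_{3/2}$ is small in the mean.
\item[(iii)] If $\xi=y-\tilde y$, or if $\xi,\xi_t\in L^\infty(0,T;L^6)$, then
\[
\ddt\la a\xi,\xi\ra=2\la a\xi,\xi_t\ra+\la a_t\xi,\xi\ra.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=1+|y|+|\tilde y|$ and $\nu=|y_t|+|\tilde y_t|$. Since $J_\eps$ contracts the Lebesgue norms, $\|\rho\|_6\le C_R$, estimate \eqref{st2} holds for $\rho$, and $\|\nu\|_r^r$ is small in the mean.

(i) By \eqref{F3}, $-\omega\rho^4-K_\omega\le a\le C\rho^4$. Apply H\"older's inequality and take $\omega$ small.

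(ii) For almost every $x$, the functions $y$, $\tilde y$ and $a$ are absolutely continuous in $t$, and $|a_t|\le C\rho^{p-2}\nu$. With $\mu=2-4/r>0$, the relation $pr'=k+5$ gives
\[
p-2=\frac{k+1}{r'}+\mu,\qquad\text{while}\qquad\frac1{3r'}+\frac\mu6+\frac1r=\frac23.
\]
The inequalities of H\"older and Young therefore yield, for any $\theta>0$,
\[
\|a_t\|_{3/2}\le C\|\rho\|_{3k+3}^{(k+1)/r'}\|\rho\|_6^{\mu}\|\nu\|_r\le\theta\|\rho\|_{3k+3}^{k+1}+C_{R,\theta}\|\nu\|_r^r.
\]
The first term has integral at most $\theta C_R(1+t-s)$ over $[s,t]$. The second is small in the mean for each $\theta$. This proves (ii).

(iii) The product rule holds in $t$ for almost every $x$. By Fubini's theorem it suffices to check that $a_t\xi^2$ and $a\xi\xi_t$ lie in $L^1(Q_T)$. The first does by (ii). If $\xi=y-\tilde y$, then $\xi_t\in L^r(Q_T)$ and $a\xi=f(y)-f(\tilde y)\in L^{r'}(Q_T)$ by \eqref{st}. In the other case, use $a\in L^\infty(0,T;L^{3/2})$.
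\end{proof}

\begin{thm}[Uniqueness and Lipschitz dependence]\label{unique}
Any two weak solutions $u,\tilde u$ on $[0,T]$ starting in $B_R$ satisfy
\[
\|U(t)-\tilde U(t)\|_{\cH}\le C_Re^{C_Rt}\|U(0)-\tilde U(0)\|_{\cH}.
\]
\end{thm}

\begin{proof}
Let $w=u-\tilde u$ and $a=f[u,\tilde u]$. By Lemma \ref{source}(i) there is $K=K(R)$ such that
\[
\Phi=\|W\|_{\cH}^2+\la aw,w\ra+K\|w\|^2
\]
lies between $\frac12\|W\|_{\cH}^2$ and $C_R\|W\|_{\cH}^2$. We have $w_{tt}+Aw=g(\tilde u_t)-g(u_t)-aw\in L^{r'}(Q_T)$. By \eqref{linen}, Lemma \ref{source}(iii) and the monotonicity of $g$,
\begin{align*}
\Phi'&=-2\la g(u_t)-g(\tilde u_t),w_t\ra+\la a_tw,w\ra+2K\la w,w_t\ra\\
&\le C_R\big(1+\|a_t\|_{3/2}\big)\Phi.
\end{align*}
Gronwall's inequality and Lemma \ref{source}(ii) finish the proof.
\end{proof}

\subsection{Existence of the weak solution}

Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. The Galerkin approximation $u^n=P_nu^n$ solves the locally Lipschitz system of ordinary differential equations
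\begin{equation}\label{galerkin}
u^n_{tt}+Au^n+P_n\big(g(u^n_t)+f(u^n)-\phi\big)=0,\qquad U^n(0)=(P_nu_0,P_nu_1).
\end{equation}
Multiplication by $u^n_t$ gives \eqref{energy} with $\chi=g(u^n_t)$. Hence $u^n$ is global and satisfies \eqref{bound} and \eqref{mean}. We need no other estimate for it.

\begin{lemma}[Weak limits]\label{defect}
Let $(u^n)$ be a sequence of weak solutions on $[0,T]$, or the sequence \eqref{galerkin}, with $U^n(0)\in B_R$. There is a solution $(u,\chi)$ of \eqref{relaxed}, in the class of Lemma \ref{spacetime}, such that along a subsequence
\begin{equation}\label{conv}
\begin{gathered}
U^n(t)\wto U(t)\ \text{ in $\cH$ for every }t,\qquad u^n\to u\ \text{ in }C([0,T];L^2),\\
f(u^n)\wto f(u)\ \text{ in }L^{6/5}(Q_T),\qquad g(u^n_t)\wto\chi\ \text{ in }L^{r'}(Q_T).
\end{gathered}
\end{equation}
Along this subsequence, for any fixed $0\le s\le t\le T$,
\begin{multline}\label{def}
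\tfrac12\|U^n(t)-U(t)\|_{\cH}^2+\int_s^t\la g(u^n_t)-g(u_t),u^n_t-u_t\ra\td\tau\\
\le C_R\|U^n(s)-U(s)\|_{\cH}+o(1)\qquad(n\to\infty).
\end{multline}
\end{lemma}

The point of \eqref{def} is that its constant does not grow with $t-s$.

\begin{proof}
By \eqref{bound} and \eqref{mean}, the sequences $U^n$, $u^n_t$ and $g(u^n_t)$ are bounded in $L^\infty(0,T;\cH)$, $L^r(Q_T)$ and $L^{r'}(Q_T)$, respectively. Since $P_n$ is a contraction on $H^{-1}$, the equation bounds $U^n_t$ in $L^{r'}(0,T;L^2\times H^{-1})$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];L^2\times H^{-1})$, which gives the first line of \eqref{conv}.

We may also assume that $u^n_t\wto u_t$ in $L^r(Q_T)$, that $g(u^n_t)\wto\chi$, and that $u^n\to u$ almost everywhere. Then $f(u^n)$ is bounded in $L^{6/5}(Q_T)$ and converges almost everywhere, hence weakly, to $f(u)$. Testing the equations with $\zeta(t)e_i$, $\zeta\in C_c^\infty(0,T)$, gives \eqref{relaxed}. By Lemma \ref{spacetime}, the limit satisfies \eqref{energy}.

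Put $d_n(t)=E(U^n(t))-E(U(t))$. Subtracting the two energy equalities, and using the weak convergence of $u^n_t$ and $g(u^n_t)$, we find
\begin{align*}
d_n(s)-d_n(t)&=\int_s^t\big(\la g(u^n_t),u^n_t\ra-\la\chi,u_t\ra\big)\td\tau\\
&=\int_s^t\la g(u^n_t)-g(u_t),u^n_t-u_t\ra\td\tau+o(1).
\end{align*}
The weak convergence of $U^n(t)$ and the lower semicontinuity of $\int_\Omega F$ give
\[
d_n(t)\ge\tfrac12\|U^n(t)-U(t)\|_{\cH}^2+o(1).
\]
Since $E$ is Lipschitz on bounded sets, $d_n(s)\le C_R\|U^n(s)-U(s)\|_{\cH}$. These three relations prove \eqref{def}.
\end{proof}

\begin{thm}[Existence]\label{exist}
For every $(u_0,u_1)\in B_R$, problem \eqref{eq} has a global weak solution, and it satisfies \eqref{bound} for all $t\ge0$.
\end{thm}

\begin{proof}
Apply Lemma \ref{defect} to \eqref{galerkin}. Here $U^n(0)\to(u_0,u_1)=U(0)$ strongly. By \eqref{def} with $s=0$ and $t=T$, the nonnegative functions $(g(u^n_t)-g(u_t))(u^n_t-u_t)$ tend to $0$ in $L^1(Q_T)$, and so almost everywhere along a subsequence. As $g$ is strictly increasing, $u^n_t\to u_t$ almost everywhere. Hence $\chi=g(u_t)$. Lemma \ref{spacetime} gives $U\in C([0,T];\cH)$, so $u$ is a weak solution. By Theorem \ref{unique}, the solutions for different $T$ agree.
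\end{proof}

Thus $S(t)(u_0,u_1)=U(t)$ defines a semigroup of continuous maps of $\cH$.

\section{Global attractor}

A \emph{global attractor} is a compact set $\mathscr A\subset\cH$ such that $S(t)\mathscr A=\mathscr A$ for all $t\ge0$ and $\sup_{z\in B_R}\operatorname{dist}_{\cH}(S(t)z,\mathscr A)\to0$ as $t\to\infty$ for every $R$. We use the standard criterion \cite[Chapter I]{T}: a semigroup of continuous maps of a Banach space has a global attractor if it has a bounded absorbing set and is asymptotically compact. We check both properties with the help of one averaging estimate.

\begin{lemma}[Time averages]\label{average}
For each $R$ there is a function $\eta_R(T)$, tending to $0$ as $T\to\infty$, such that
\[
\frac1T\int_0^T\big((U,\Psi)_{\cH}+\la f(u)-\phi,\psi\ra\big)\td t\le\eta_R(T)\,\|\Psi\|_{L^\infty(0,T;\cH)}
\]
for all weak solutions $u$ starting in $B_R$ and all $\Psi=(\psi,\psi_t)\in L^\infty(0,T;\cH)$.
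\end{lemma}

\begin{proof}
Normalize $\|\Psi\|_{L^\infty(0,T;\cH)}=1$. By \eqref{test}, the integral equals
\[
\int_0^T\big(2\la u_t,\psi_t\ra-\la g(u_t),\psi\ra\big)\td t-\la u_t,\psi\ra\Big|_0^T\le C\int_0^T\big(\|u_t\|_r+\|g(u_t)\|_{r'}\big)\td t+C_R.
\]
By \eqref{mean} and H\"older's inequality in time, the right side is $o(T)$ uniformly in $u$.
\end{proof}

\begin{lemma}[Bounded absorbing set]\label{absorb}
There is $R_1$ with the following property: for every $R$ there is $T_R$ such that $S(t)B_R\subset B_{R_1}$ for $t\ge T_R$.
\end{lemma}

\begin{proof}
Take $\psi=u$ in Lemma \ref{average}. By \eqref{coercive} and \eqref{bound}, for a large enough $T=T_R$,
\[
\frac{c_0}T\int_0^T\|U\|_{\cH}^2\td t\le C_0+C_R\,\eta_R(T)\le C_0+1.
\]
So $U$ visits $B_{R_0}$ during $[0,T_R]$, where $R_0^2=(C_0+1)/c_0$. From then on, \eqref{bound} keeps it in a ball whose radius depends only on $R_0$.
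\end{proof}

\begin{lemma}[Asymptotic compactness]\label{compact}
If $(z_n)$ is bounded in $\cH$ and $t_n\to\infty$, then $S(t_n)z_n$ has a subsequence that converges in $\cH$.
\end{lemma}

\begin{proof}
By \eqref{bound}, the orbits of all the $z_n$ lie in one ball $B_R$. Pass to a subsequence with $S(t_n)z_n\wto z$ and $\|S(t_n)z_n-z\|_{\cH}\to\ell$. We show that $\ell=0$.

Fix $T>0$ and apply Lemma \ref{defect} to $U^n(t)=S(t_n-T+t)z_n$ on $[0,T]$. The limit satisfies $U(T)=z$. Put $\Psi^n=U^n-U$, so that $\|\Psi^n\|_{\cH}\le2R$. By \eqref{def} with $t=T$,
\[
\ell^2\le C_R\liminf_{n\to\infty}\|\Psi^n(s)\|_{\cH}\qquad\text{for every }s\in[0,T].
\]
Squaring, averaging in $s$ and using Fatou's lemma, we get
\begin{equation}\label{ell}
\ell^4\le C_R\liminf_{n\to\infty}\frac1T\int_0^T\|\Psi^n\|_{\cH}^2\td t.
\end{equation}
On the other hand, \eqref{conv} and the lower semicontinuity of $\int_{Q_T}f(y)y$ give
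\[
\int_0^T(U,\Psi^n)_{\cH}\td t\to0,\qquad\liminf_{n\to\infty}\int_0^T\la f(u^n)-\phi,u^n-u\ra\td t\ge0.
\]
Consequently, by Lemma \ref{average},
\begin{align*}
\frac1T\int_0^T\|\Psi^n\|_{\cH}^2\td t&\le\frac1T\int_0^T\big((U^n,\Psi^n)_{\cH}+\la f(u^n)-\phi,\psi^n\ra\big)\td t+o(1)\\
&\le2R\,\eta_R(T)+o(1).
\end{align*}
Now \eqref{ell} gives $\ell^4\le C_R\,\eta_R(T)$. Since $\ell$ was fixed before $T$, it is zero.
\end{proof}

Lemmas \ref{absorb} and \ref{compact} and the criterion above prove (B).

\begin{thm}\label{attractor}
Under {\rm(\textbf{G})} and {\rm(\textbf{F})}, the semigroup $S(t)$ has a global attractor $\mathscr A$ in $\cH$.
\end{thm}

\section{Regularity of the global attractor}

The natural multiplier for an estimate in $\cV$ is $A(u_t+\alpha u)$, which is not admissible for a weak solution. We replace $A$ by
\[
A_\eps=AJ_\eps=\eps^{-1}(I-J_\eps),
\]
a symmetric operator that is bounded on $H^1_0$, $L^2$, $L^r$ and $L^{r'}$. The gradient is replaced by the four-component operator
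\[
Dy=(D_0y,D_1y,D_2y,D_3y)=\Big(\frac{y-J_\eps y}{\sqrt\eps},\ \nabla J_\eps y\Big).
\]
For $z=(y,v)\in\cH$, with coefficients $y_i,v_i$ in the basis $(e_i)$, set
\[
M_\eps(y)=\la\nabla y,\nabla A_\eps y\ra,\qquad N_\eps(z)=(z,A_\eps z)_{\cH}=\sum_i\frac{\lambda_i}{1+\eps\lambda_i}\big(\lambda_iy_i^2+v_i^2\big).
\]
With the convention $\|z\|_{\cV}=\infty$ for $z\notin\cV$, the series shows that
\begin{equation}\label{N}
N_\eps(z)\le\eps^{-1}\|z\|_{\cH}^2,\qquad N_\eps(z)\uparrow\|z\|_{\cV}^2\quad\text{as }\eps\downarrow0.
\end{equation}

\begin{lemma}[Chain rule and Sobolev inequality]\label{chain}
\leavevmode
\begin{itemize}
\item[(i)] Let $\beta\in C^1(\R)$ with $\beta(0)=0$. If $y,\xi\in L^r$ and $\beta(y)\in L^{r'}$, then
\begin{equation}\label{cr}
\la\beta(y),A_\eps\xi\ra=\la\beta\{y\}Dy,D\xi\ra,
\end{equation}
where $\beta\{y\}=\diag\big(\beta[y,J_\eps y],\beta'(J_\eps y),\beta'(J_\eps y),\beta'(J_\eps y)\big)$.
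\item[(ii)] For $z=(y,v)\in\cH$ we have $N_\eps(z)=M_\eps(y)+\|Dv\|^2$ and
\begin{equation}\label{sob}
\|Dy\|\le\|\nabla y\|,\qquad\|A_\eps y\|^2+\|Dy\|_6^2\le CM_\eps(y).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use one expression for $A_\eps$ on each part of $\beta(y)$:
\[
\la\beta(y),A_\eps\xi\ra=\eps^{-1}\la\beta(y)-\beta(J_\eps y),\xi-J_\eps\xi\ra+\la\beta(J_\eps y),AJ_\eps\xi\ra.
\]
The first term is $\la\beta[y,J_\eps y]D_0y,D_0\xi\ra$. Since $J_\eps y\in H^1_0\cap L^\infty$, we have $\beta(J_\eps y)\in H^1_0$, and the second term equals $\la\beta'(J_\eps y)\nabla J_\eps y,\nabla J_\eps\xi\ra$.

(ii) The identity
\[
\frac{\lambda_i}{1+\eps\lambda_i}=\frac1\eps\Big(\frac{\eps\lambda_i}{1+\eps\lambda_i}\Big)^2+\frac{\lambda_i}{(1+\eps\lambda_i)^2}
\]
gives
\[
\la v,A_\eps v\ra=\|Dv\|^2,\qquad M_\eps(y)=\|\nabla D_0y\|^2+\|AJ_\eps y\|^2.
\]
The first equality yields the formula for $N_\eps$ and the bound $\|Dy\|\le\|\nabla y\|$. The second yields the rest, because $\|D_0y\|_6\le C\|\nabla D_0y\|$ and, by elliptic regularity, $\|\nabla J_\eps y\|_6\le C\|AJ_\eps y\|$.
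\end{proof}

\begin{lemma}[Regularized estimate for weak solutions]\label{key}
Let $u$ be a weak solution starting in $B_R$. For all $\eps>0$ and $t\ge0$,
\begin{equation}\label{growth}
N_\eps(U(t))\le C_Re^{t}\big(1+N_\eps(U(0))\big).
\end{equation}
If \eqref{G2} holds, there is $\kappa=\kappa(R)>0$, independent of $\eps$, such that
\begin{equation}\label{decay}
N_\eps(U(t))\le C_Re^{-\kappa t}N_\eps(U(0))+C_R.
\end{equation}
\end{lemma}

\begin{proof}
Write $N=N_\eps(U)$, $M=M_\eps(u)$, $a=f\{u\}$ and $b=g\{u_t\}$. The diagonal entries of $a$ are $f[u,J_\eps u]$ and $f[J_\eps u,J_\eps u]$, so Lemma \ref{source} applies to each of them. The entries of $b$ are nonnegative.

(i) \emph{Two identities.} By Lemma \ref{spacetime}, $h=\phi-f(u)-g(u_t)$ belongs to $L^{r'}(Q_T)$ for every $T$. The functions $u\pm A_\eps u$ satisfy all hypotheses of Lemma \ref{linear}, with right sides $h\pm A_\eps h$. Subtracting their identities \eqref{linen} gives
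\[
\tfrac12N'=\la h,A_\eps u_t\ra=\la\phi,A_\eps u_t\ra-\la aDu,Du_t\ra-\la bDu_t,Du_t\ra,
\]
where the second equality is \eqref{cr}. Apply Lemma \ref{source}(iii) to each component of $Du$. Its first case covers $\sqrt\eps D_0u=u-J_\eps u$. Its second covers $\nabla J_\eps u$, since $J_\eps$ maps $L^2$ into $H^2$. We obtain
\begin{equation}\label{id1}
\ddt\Big(\tfrac12N+\tfrac12\la aDu,Du\ra-\la\phi,A_\eps u\ra\Big)+\la bDu_t,Du_t\ra=\tfrac12\la a_tDu,Du\ra.
\end{equation}
Next, \eqref{test} with $\psi=A_\eps u$, together with \eqref{cr}, gives
\begin{equation}\label{id2}
\ddt\la u_t,A_\eps u\ra+M+\la aDu,Du\ra-\la\phi,A_\eps u\ra+\la bDu_t,Du\ra=\|Du_t\|^2.
\end{equation}

(ii) \emph{The functional.} By \eqref{bound}, \eqref{sob} and Lemma \ref{source}(i),
\begin{equation}\label{lower}
\begin{gathered}
-\tfrac14M-C_R\le\la aDu,Du\ra\le C_RM,\\
|\la\phi,A_\eps u\ra|+|\la u_t,A_\eps u\ra|\le C_RM^{1/2}\le\tfrac18M+C_R.
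\end{gathered}
\end{equation}
Hence there is $K=K(R)$ such that, for all $\alpha\in[0,1]$, the function
\[
\Phi=\tfrac12N+\tfrac12\la aDu,Du\ra+\la\alpha u_t-\phi,A_\eps u\ra+K
\]
satisfies
\begin{equation}\label{equiv}
\tfrac14M\le\tfrac14N\le\Phi\le C_R(N+1).
\end{equation}
Add $\alpha$ times \eqref{id2} to \eqref{id1}. By \eqref{lower}, H\"older's inequality and \eqref{sob},
\begin{equation}\label{main}
\Phi'+\la bDu_t,Du_t+\alpha Du\ra+\tfrac58\alpha M\le\alpha\|Du_t\|^2+C\|a_t\|_{3/2}M+\alpha C_R.
\end{equation}
For $\alpha=0$ this implies $\Phi'\le C\|a_t\|_{3/2}\Phi$, and \eqref{growth} follows from Lemma \ref{source}(ii).

(iii) \emph{Dissipation.} Assume \eqref{G2}. By \eqref{G1} we have $g'(s)\le C(1+|s|^r)^{2/3}$, so each diagonal entry $b_j$ of $b$ satisfies
\[
\gamma\le b_j\le C\big(1+|u_t|^r+|J_\eps u_t|^r\big)^{2/3},\qquad\|b_j\|_{3/2}\le C\big(1+\|u_t\|_r^r\big).
\]
By Young's inequality, H\"older's inequality and \eqref{sob},
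\begin{align*}
\la bDu_t,Du_t+\alpha Du\ra&\ge\tfrac12\la bDu_t,Du_t\ra-\tfrac{\alpha^2}2\la bDu,Du\ra\\
&\ge\tfrac\gamma2\|Du_t\|^2-C_1\alpha^2\big(1+\|u_t\|_r^r\big)M.
\end{align*}
Choose $\alpha=\min\{1,\gamma/3,1/(8C_1)\}$. Since $N=M+\|Du_t\|^2$, inequality \eqref{main} gives
\[
\Phi'+\tfrac\alpha2N\le C\big(\|a_t\|_{3/2}+\|u_t\|_r^r\big)M+C_R.
\]
By \eqref{equiv}, there is $\kappa=\kappa(R)>0$ with
\[
\Phi'+2\kappa\Phi\le\sigma\Phi+C_R,\qquad\sigma=C\big(\|a_t\|_{3/2}+\|u_t\|_r^r\big).
\]
By \eqref{mean} and Lemma \ref{source}(ii), $\sigma$ is small in the mean, uniformly in $\eps$. Therefore
\[
\exp\int_s^t(\sigma-2\kappa)\td\tau\le C_Re^{-\kappa(t-s)}\qquad(0\le s\le t).
\]
Integrating the differential inequality gives $\Phi(t)\le C_Re^{-\kappa t}\Phi(0)+C_R$. With \eqref{equiv}, this is \eqref{decay}.
\end{proof}

\begin{thm}[Regularity of the global attractor]\label{regular}
Under {\rm(\textbf{G})}, {\rm(\textbf{F})} and \eqref{G2}, the attractor $\mathscr A$ is a bounded subset of $\cV$.
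\end{thm}

\begin{proof}
Choose $R$ with $\mathscr A\subset B_R$, and let $z\in\mathscr A$. By invariance, $z\in S(t)B_R$ for every $t\ge0$. Thus \eqref{decay} and \eqref{N} give
\[
N_\eps(z)\le C_Re^{-\kappa t}\eps^{-1}R^2+C_R.
\]
Let $t\to\infty$, and then $\eps\to0$. We obtain $\|z\|_{\cV}^2\le C_R$.
\end{proof}

This completes the proof of (A)--(C). The bounds for strong solutions, which were tools in \cite{LMHZ}, now follow as a by-product.

\begin{cor}[Strong solutions]\label{strong}
If $U(0)\in\cV\cap B_R$, then
\[
\|U(t)\|_{\cV}^2\le C_Re^t\big(1+\|U(0)\|_{\cV}^2\big),
\]
and $u_{tt},g(u_t)\in L^2(Q_T)$ for every $T$. Under \eqref{G2},
\[
\|U(t)\|_{\cV}^2\le C_Re^{-\kappa t}\|U(0)\|_{\cV}^2+C_R.
\]
\end{cor}

\begin{proof}
Letting $\eps\to0$ in Lemma \ref{key} gives both estimates. Hence $q=\phi-Au-f(u)\in L^2(Q_T)$, and $u_{tt}=q-g(u_t)\in L^{r'}(Q_T)$. For almost every $x$, the function $u_t(\cdot,x)$ is then absolutely continuous, hence bounded. Let $G(s)=\int_0^sg\ge0$. Squaring $u_{tt}+g(u_t)=q$ at such an $x$ gives
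\[
\int_0^T\big(u_{tt}^2+g(u_t)^2\big)\td t\le\int_0^Tq^2\td t+2G(u_1).
\]
The right side is integrable over $\Omega$, since $G(s)\le C(1+s^6)$ and $u_1\in H^1_0$.
\end{proof}

Thus $u$ is a strong solution in the sense of \cite[Definition 2.2]{LMZ26}, which is the regularity delivered by the construction in \cite[Theorem 3.5]{LMHZ}. We neither use nor claim continuity in time in the norm of $\cV$. That property is proved in \cite{LMZ26} under a stronger condition on $g'$.

\section{Summary}

We have proved assertions (A)--(C) of \cite{LMHZ} for all $1<m\le5$ and $2\le p\le\min\{5,3m\}$, endpoints included. The space-time estimate gives the energy equality for weak limits. The resulting inequality \eqref{def} gives existence and, after averaging in time, the global attractor. The chain rule \eqref{cr} allows the higher-order energy estimate to be performed on weak solutions, and invariance turns it into a bound for the attractor in $\cV$. The argument needs no prior theory of strong solutions, time regularity on the attractor, analysis of equilibria, or cut-off problem.

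\end{document}
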